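\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newcommand{\cl}{\operatorname{cl}}

\title{Induced 2-degenerate Subgraphs of Planar Graphs\\ of Girth at Least Five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every planar graph of girth at least five on $n$ vertices has an induced 2-degenerate subgraph on at least $\frac{19}{20}n$ vertices. The dodecahedron shows that this is best possible. This answers a question raised by Dvo\v{r}\'ak and Kelly, whose results give the bound $\frac{13}{15}n$.
\end{abstract}

\section{Introduction}

Call a graph \emph{$k$-degenerate} if it can be dismantled by repeatedly removing a vertex of degree at most $k$, and write $\alpha_k(G)$ for the largest order of an induced $k$-degenerate subgraph of $G$. Planar graphs of girth at least six are 2-degenerate, so the problem of bounding $\alpha_2$ for planar graphs has three cases: girth three, four and five. Dvo\v{r}\'ak and Kelly~\cite{DK} suggested that a Platonic solid is extremal in each of them. The octahedron, the cube and the dodecahedron would give the ratios $\frac23$, $\frac78$ and $\frac{19}{20}$. To our knowledge, none of the three had been established. We settle the last one.

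\begin{thm}\label{main}
If $G$ is a planar graph of girth at least five on $n$ vertices, then $\alpha_2(G)\ge\frac{19}{20}n$.
\end{thm}

Equality holds whenever $V(G)$ can be partitioned into sets inducing dodecahedra, since each of these sets must lose a vertex. The best earlier bound we know is $\frac{13}{15}n$. It follows from Euler's formula and the inequality $\alpha_2(G)\ge(6n-m-1)/5$, proved in \cite{DK} for connected triangle-free planar graphs with $m$ edges. We do not prove the conjecture of \cite{DK} that the ratio is $\frac78$ for all triangle-free planar graphs.

It is convenient to think of the following process.

\begin{define}
For $D\subseteq V(G)$, delete $D$ and then repeatedly remove vertices of degree at most two. The set of all vertices that disappear, including $D$, is the \emph{closure} $\cl_G(D)$.
\end{define}

Thus $G-D$ is 2-degenerate exactly when $\cl_G(D)=V(G)$, and Theorem~\ref{main} follows by induction from the next statement.

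\begin{thm}\label{closure}
Every nonempty planar graph $G$ of girth at least five and minimum degree at least three has a nonempty set $D$ of vertices with $|\cl_G(D)|\ge 20|D|$.
\end{thm}

Section~\ref{s-main} reduces Theorem~\ref{closure} to three lemmas, which are proved in Sections~\ref{s-caps}--\ref{s-discharging}.

A deletion that removes fewer than twenty vertices may still be worthwhile, because it creates a long face. We therefore let each face keep an account, and we continue to delete while all accounts stay positive. The obstacle is that this can cut off small pieces resembling the dodecahedron, which have nothing left to pay with. We avoid it by destroying all such pieces simultaneously at the start.

We turn to earlier work. The study of $\alpha_k$ was begun by Alon, Kahn and Seymour~\cite{AKS}. For planar graphs, Lukot'ka, Maz\'ak and Zhu~\cite{LMZ} proved $\alpha_4\ge\frac89n$, and Gu, Kierstead, Oum, Qi and Zhu~\cite{GKOQZ} proved $\alpha_3\ge\frac34n$. The latter authors conjectured that the optimal ratios for $k=2,3,4$ are $\frac23$, $\frac56$ and $\frac{11}{12}$. Clow, Kim and Stacho~\cite{CKS} treat degenerate graphs and graphs on surfaces. For induced forests, Kelly and Liu~\cite{KL} proved $\alpha_1\ge\frac23n$ for planar graphs of girth at least five. The Albertson--Berman conjecture that $\alpha_1\ge\frac12n$ for all planar graphs, whose tight example is $K_4$, was recently disproved~\cite{Jung,Mak,CGJ}. So the natural small example is not always extremal in these problems.

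Some of our ingredients are borrowed. The deletion process, and the idea of taking credit for long faces through a linear function of the numbers of vertices and edges, appear in \cite{LMZ} and \cite{DK}. Our caps play a role like that of the special cycles of \cite{GKOQZ} and the cubes of \cite{DK}. Lemma~\ref{patch} is an isoperimetric statement of a familiar kind.

\section{Proof of Theorem \ref{closure}}\label{s-main}

\subsection{Preliminaries}

All graphs are drawn on the sphere and have no cycle of length less than five. We identify a set of vertices with the subgraph it induces. A \emph{core} is a graph of minimum degree at least three. A vertex of a core is \emph{white} if it has degree three, and \emph{black} otherwise.

For a set $Y$ in a core $H$, let $e(Y)$ be the number of edges inside $Y$ and $\partial(Y)$ the number of edges leaving it. Put
\[
w(Y)=\sum_{v\in Y}(\deg v-3),\qquad \rho(Y)=5|Y|-3e(Y),\qquad \gamma(Y)=\rho(Y)+3w(Y).
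\]
Counting degrees gives
\begin{equation}\label{e-gamma}
2\gamma(Y)=|Y|+3w(Y)+3\partial(Y)=\sum_{v\in Y}(3\deg v-8)+3\partial(Y).
\end{equation}
The number $\gamma(Y)$ is the decrease of $3|E|-4|V|$ when $Y$ is removed. Hence
\begin{equation}\label{e-add}
\gamma_H(X)=\gamma_H(Y)+\gamma_{H-Y}(X\setminus Y)\qquad\text{for }Y\subseteq X.
\end{equation}
If $Y$ is a tree, then $\rho(Y)=2|Y|+3$. If $Y$ is connected and has a cycle, then Euler's formula gives
\begin{equation}\label{e-rho}
\rho(Y)=10+\sum_\phi(|\phi|-5)\ge10,
\end{equation}
where $\phi$ runs over the faces of $Y$.

A \emph{patch} is a nonempty plane graph $P$ with a distinguished \emph{outer} face that is incident with all vertices of degree at most two. Put
\[
\delta(P)=\sum_v\max\{0,3-\deg_Pv\},\qquad \omega(P)=\sum_v\max\{0,\deg_Pv-3\}.
\]
We call $\delta(P)$ the \emph{deficiency}. We have $|P|=2\rho(P)-3\delta(P)+3\omega(P)$. To \emph{prune} a graph is to remove vertices of degree at most one for as long as possible. Each such removal lowers the deficiency.

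\begin{lemma}\label{patch}
Let $P$ be a patch.
\begin{itemize}
\item[(a)] Suppose the outer face is bounded by a cycle $C$ of length $q\le9$, and $P$ has a vertex not on $C$. Then either $|P|\ge\min\{20,28-q\}$, or $q=9$ and $P$ consists of $C$ and one vertex with three neighbors on $C$.
\item[(b)] Suppose $P$ is connected, has minimum degree at least two, and has $\rho(P)\le14$. Then $P$ is 2-connected. If also $|P|\le19$, then either $P$ is a cycle, or $|P|=19$ and $\rho(P)=14$, or $|P|\le10$, $\rho(P)\ge13$ and $\delta(P)\ge6$.
\item[(c)] If $\delta=\delta(P)\le5$, then $P$ is a forest on at most $\delta-2$ vertices, or a 5-cycle, or has at least $20,20,20,19,18,15$ vertices for $\delta=0,1,2,3,4,5$ respectively.
\end{itemize}
\end{lemma}
\begin{proof}
We use induction on $|P|$.

For (a), let $J$ be a component of $P-V(C)$, joined to $C$ by $h$ edges. If $h\ge1$, then \eqref{e-rho}, applied to $C$, $J$ and these edges, gives $\rho(J)\ge3h+5-q$. If $J$ is a tree, then $h\ge|J|+2$, so $|J|\le q-8$. If all components are trees, this yields the exceptional graph.

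So let $J$ have a cycle. By the inequality, $J$ is not a 5-cycle with $h=5$. If $h\le5$, then $|J|\ge15$ by (c). If $h\ge6$, then $|J|\ge2\rho(J)-3h\ge28-2q$. This proves (a).

For (b), a graph with two end-blocks containing cycles has $\rho\ge15$, so $P$ is 2-connected. Its outer cycle has length at most $\rho(P)-5\le9$. If there is no vertex inside, then there is at most one chord, and a chord requires length at least eight. Otherwise (a) applies.

For (c), the statement about forests is clear. Otherwise we may prune $P$ and pass to a component. If $\rho\ge15$, then $|P|\ge30-3\delta$. If $\rho\le14$, we use (b), noting that $|P|=19$ and $\rho=14$ force $\delta\ge3$.
\end{proof}

\begin{lemma}\label{paths}
Let $P$ be a 2-connected patch of maximum degree three with $\delta(P)=\delta\in\{2,3\}$ and $|P|=22-\delta$. Then each path of the outer cycle between consecutive vertices of degree two has at least $7-\delta$ vertices.
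\end{lemma}
\begin{proof}
Removing such a path with $r$ vertices leaves a patch with $22-\delta-r$ vertices and deficiency at most $\delta+r-2$. If $r\le6-\delta$, this contradicts Lemma~\ref{patch}(c).
\end{proof}

\subsection{Holes, caps and pockets}

For the rest of the paper, $G$ is a connected counterexample to Theorem~\ref{closure}. Thus
\begin{equation}\label{e-irr}
|\cl_G(D)|<20|D|\qquad\text{for every nonempty }D\subseteq V(G).
\end{equation}

Let $D\subseteq V(G)$ and $H=G-\cl_G(D)$. For a face $f$ of $H$, let $X_f$ be the set of vertices of $G$ inside $f$, and note that $X_f=\cl_G(D\cap X_f)$. We call $f$ a \emph{hole} if $X_f\ne\emptyset$. The \emph{balance} of $f$ is
\[
b(f)=\gamma_G(X_f)+\sum_{g\subseteq f}(|g|-5)-20|D\cap X_f|,
\]
where $g$ runs over the faces of $G$ contained in $f$. If the boundary of $f$ has $c$ components and total length $|f|$, then Euler's formula gives
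\begin{equation}\label{e-bal}
b(f)=|X_f|+|f|+5c-10-20|D\cap X_f|.
\end{equation}

\begin{define}
The set $D$ is \emph{good} if every hole has balance at least two.
\end{define}

If $D$ is good, then $b(f)\ge\min\{2,|f|-5\}$ for every face $f$. Moreover, by \eqref{e-irr} and \eqref{e-bal}, the graph $H$ is nonempty, and a hole bounded by a cycle has length at least eight.

\begin{define}
Let $C$ be a cycle of $G$, one side of which contains no chord and contains exactly the vertices of a set $I$. Suppose that $I$ consists of a connected set $K$ of white vertices and at most one black vertex, and that this black vertex has at most one neighbor on $C$. Let $T$ be the set of vertices of $C$ with a neighbor in $K$. These data form a \emph{cap} in the following three cases.
\begin{itemize}
\item[(A)] $I=K$, $|I|=15$, $|C|=5$ and $T=V(C)$.
\item[(B)] $I=K$, $15\le|I|\le17$, $C=zv_1\dots v_m$ and $T=\{v_1,\dots,v_m\}$, where $m\le6$ and $|I|+m\ge20$. If $|I|=15$, each $v_j$ has exactly one neighbor in $I$.
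\item[(C)] $|I|=18$ and $|V(C)\setminus T|\le2$.
\end{itemize}
In type B, we call $z$ the \emph{apex} and $v_1,v_m$ the \emph{ends}.
\end{define}

The dodecahedron gives a cap of type A. Subdividing an edge of its outer cycle gives one of type B.

\begin{define}
A set $Y\subseteq V(H)$ is \emph{flat} if all vertices of $H-Y$ lie in one face of $Y$. It is then a patch with this face as the outer face. A \emph{pocket} is a nonempty flat set $P$ with $\delta(P)\le1$ and $|P|+3\omega(P)\le38-9\delta(P)$.
\end{define}

\begin{lemma}\label{hit}
There is a good set whose closure contains the set $K$ of every cap.
\end{lemma}

\begin{lemma}\label{pocket-cap}
If $D$ is good and $G-\cl_G(D)$ has a pocket, then $G-\cl_G(D)$ contains the set $K$ of some cap.
\end{lemma}

\begin{lemma}\label{pocket}
If $D$ is a maximal good set, then $G-\cl_G(D)$ has a pocket.
\end{lemma}

Extend the set from Lemma~\ref{hit} to a maximal good set. Lemmas~\ref{pocket} and~\ref{pocket-cap} then give a contradiction, which proves Theorem~\ref{closure}.

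\section{Proof of Lemma \ref{hit}}\label{s-caps}

\subsection{Preliminaries}

For each component of the white subgraph of $G$ that contains the set $K$ of some cap, select one such cap. Only selected caps are considered in this section. Let $S=T$ for types A and B, and let $S$ consist of two adjacent vertices of $T$ for type C. In all cases $|I|+|S|\ge20$.

The closure of any vertex of $I\cup T$ contains $I$, and $|K|\ge15$. By \eqref{e-irr}, the sets $I\cup T$ of different caps are therefore disjoint. Since $|V(C)\setminus T|\le2$, it follows that no face lies inside two caps, and that no apex belongs to a set $I$.

Let $D$ contain one vertex from each set $S$. Its closure contains the set $K$ of every cap, selected or not. Choose $D$ to maximize the sum of the balances of the holes. This sum equals
\[
\gamma_G(\cl_G(D))+\sum_g(|g|-5)-20|D|,
\]
where $g$ runs over the faces of $G$ incident with $\cl_G(D)$. By \eqref{e-add}, it increases strictly when the closure grows.

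Fix a hole $f$ of $H=G-\cl_G(D)$. We will show that $b(f)\ge2$. From now on we consider only the $k$ caps whose chosen vertex lies in $f$, and we take degrees and closures in the core $G_f=G[X_f\cup V(H)]$. Vertices of $X_f$ have the same degree in $G_f$ as in $G$.

By the choice of $D$, and because $b(f)$ is an integer, it suffices to make a new choice for these $k$ caps whose closure $X$ satisfies
\begin{equation}\label{e-goal}
2\gamma_{G_f}(X)+2\sum_g(|g|-5)\ge40k+3.
\end{equation}
Here $g$ runs over some faces of $G$ that lie in $f$ and are incident with $X$.

\begin{claim}\label{star}
There is no nonempty family of caps, with one vertex chosen from each of their sets $S$, such that for each cap of the family the closure of the chosen vertices contains its vertex of $D$ and at least twenty vertices of $I\cup T$.
\end{claim}
\begin{proof}
If this closure lies in $X_f$, it contradicts \eqref{e-irr}. Otherwise, substituting the chosen vertices into $D$ makes $\cl_G(D)$ strictly larger.
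\end{proof}

\subsection{Options and their values}

We will \emph{mark} some caps of type B. A mark reserves one edge at the apex. For a vertex $v$ in no set $I$, obtain $d(v)$ from $\deg v$ by subtracting the number of marked caps with apex $v$ and, if $v$ lies in the set $T$ of a cap, the number of its neighbors in the set $I$ of that cap. For $v\in S$ put $o(v)=d(v)-2$, and extend $o$ additively to sets.

A set $L\subseteq S$ is \emph{stable} if $d(v)-|N(v)\cap(S\setminus L)|\ge3$ for all $v\in L$. For $u\in S$, let $L(u)$ be the largest stable set avoiding $u$, and let $R(u)=S\setminus L(u)$. Deleting $u$ removes $I\cup R(u)$, provided the reserved edges disappear. A vertex with $o(v)=j\le2$ belongs to $R(u)$ as soon as $j$ of its neighbors in $S$ do. The cap \emph{collapses} if $L(u)=\emptyset$ for some $u$.

Consider a cap of type B that does not collapse and has $o(S)\le5$. Every vertex of $S$ is avoided by a stable subpath, so two stable subpaths are disjoint. A proper stable subpath on $j$ vertices has total $o$ at least $j+2$, or at least $j+1$ if it contains an end. So, up to symmetry, $o(v_1)=2$ and one of the following holds, with all unspecified values equal to zero.
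\begin{itemize}
\item[(a)] $o(v_m)=3$.
\item[(b)] $o(v_m)=2$, and at most one other vertex has $o=1$.
\item[(c)] $o(v_j)=3$ for some $1<j<m$.
\item[(d)] $o(v_{m-1})=2$ and $o(v_m)=1$.
\end{itemize}
In cases (b), (c) and (d) the cap is \emph{needy}. Its two \emph{sides} are $\{v_1\}$ and, respectively, $\{v_m\}$, $\{v_j\}$ or $\{v_{m-1},v_m\}$. Each side equals $L(u)$ for a vertex $u$ of the other side with $o(u)\ge2$, and then $R(u)$ contains an end. A side is no longer stable if one of its vertices loses a further edge.

As long as there is an unmarked needy cap, mark it and update $d$.

\begin{claim}\label{marking}
Throughout the marking, no cap collapses, $d(v)\ge3$ for every vertex $v$ outside the sets $I\cup S$, and the values of $d$ on the set $S$ of an already marked cap do not change.
\end{claim}
\begin{proof}
At the start this follows from Claim~\ref{star}. Suppose it first fails when we mark a cap with apex $y$. If $y$ lies in the set $S$ of a cap $Q$, start a family with $Q$. Otherwise start it with the marked caps having apex $y$. Then repeatedly add all marked caps whose apex lies in the set $S$ of a member. In each member other than $Q$, choose $u$ with $L(u)=\{v_1\}$.

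If $Q$ is unmarked, choose a vertex that makes it collapse. If $Q$ is marked, then before the last marking we had $o(y)\ge2$, or $y$ was an end with $o(y)\ge1$, because $y$ has two edges to the newly marked cap. So $y$ lies in a side of $Q$, and we choose $u$ so that this side is $L(u)$. Finally, if $y\in T\setminus S$ for a cap of type C, add that cap with its vertex of $D$.

Going through the marked members in the order of marking, we see that their sets $R(u)$ are removed, and hence so are their reserved edges. It follows that $y$ is removed, along with the whole set $S$ of $Q$ if $Q$ exists. Each remaining vertex $v_1$ is removed once its apex is. This contradicts Claim~\ref{star}.
\end{proof}

An \emph{option} of a cap is a vertex $u\in S$ with $o(u)\ge2$. Write $R=R(u)$, $L=L(u)$ and $\ell=|L|$, and let $e$ be the number of edges between $R$ and $L$.

By \eqref{e-gamma} and \eqref{e-bal}, the set $I$, the edges leaving it and the faces inside the cap contribute $2(|I|+|C|-5)$ to the left side of \eqref{e-goal}. In type C we give up $3$ of this, for a possible edge from $I$ to $V(C)\setminus T$. Adding $\sum_{v\in R}(3o(v)-2)+3e$, we obtain the \emph{value} of the option. It equals
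\begin{align*}
&20+2\ell+3o(R)+3e&&\text{for type A},\\
&2|I|-8+2\ell+3o(R)+3e\ \ge\ 22+2\ell+3o(R)+3e&&\text{for type B}.
\end{align*}
For type C the value is at least $40$.

In two situations we add a \emph{bonus} to the value.
\begin{itemize}
\item In type A, if only two vertices have $o>0$, the face along the outside of the longer path of $C$ between them has length at least six. We add $2$.
\item In type B, if only the two ends have $o>0$, the face along the outside of $v_1\dots v_m$ has length at least $m+2$. We add $2(m-3)$.
\end{itemize}
These faces lie in $f$, because the inner vertices of the paths belong to $X_f$. They lie inside no cap. The paths are disjoint, so a face $g$ containing several of them has $2(|g|-5)$ at least the sum of their bonuses.

Call a cap \emph{special} if it is marked, or if it is one of the caps with two vertices having $o=3$ that are so designated in the next proof. These two vertices are then its sides. The \emph{full value} of a special cap is given by the formula for the value with $R=S$, plus $3$ if the cap is marked. It is at least $40$ in every case.

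\begin{claim}\label{options}
A cap that is not special has an option of value at least $40$, or else it is of type B and, up to symmetry, has an option such that
\begin{itemize}
\item[(i)] the value is $39$ and $L=\{v_1\}$; or
\item[(ii)] the value is $38$, $L=\{v_1,v_2\}$, $o(v_1)=1$ and $o(v_2)=2$; or
\item[(iii)] the value is $39$, and $v_m\in R$ is white in $G$.
\end{itemize}
\end{claim}
\begin{proof}
Consider an unmarked cap all of whose options have value less than $40$.

\emph{Type A.} For every option, $o(R)\le3$ and $L$ is a path on at most three vertices. If $\ell=3$, then $R$ consists of $u$ and a vertex with $o=0$. Deleting the neighbor of $u$ in $L$ then removes $u$ and gives $o(R)\ge4$. So $\ell\le2$ for every option.

If $L(u)=\{x,y\}$, then $L(x)=\{y,u\}$ and $L(y)=\{x,u\}$, which gives a triangle. So $\ell=1$ for every option. It follows that two vertices have $o=3$ and the others have $o=0$. This cap is special.

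\emph{Type B.} In case (a) above, the bonus gives an option of value at least $40$. So $o(S)\ge6$. An option with $o(R)\ge4$ satisfies (i), so assume there is none.

We first find an option with $o(R)=3$. This is clear if some vertex has $o=3$. If some vertex has $o=1$, then one such vertex is adjacent to a vertex with $o\in\{0,2\}$, and a suitable option removes it. Otherwise at least three vertices have $o=2$ and the rest have $o=0$. Then either one of the former is not an end and has a neighbor with $o=0$, so that another option removes it and gives $o(R)\ge4$, or all vertices have $o=2$ and the option $v_2$ has value at least $40$. Both are impossible.

An option $u$ with $o(R)=3$ has $\ell=1$ or, up to symmetry, $L=\{v_1,v_2\}$. Suppose the latter. If $o(v_1)=1$, then the option $v_2$ removes $v_1$, so $o(v_2)=2$ and (ii) holds. If $o(v_1)\ge2$, then $L(v_2)$ contains $v_1$ and $u$. As the value of $v_2$ is less than $40$, we get $L(v_2)=\{v_1,v_m\}$ and $o(R(v_2))=2$. But then the option $v_1$ removes $v_2$ and gives $o(R)\ge4$.

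So every option with $o(R)=3$ has $\ell=1$. Hence two vertices have $o=3$ and the others have $o=0$. Because of the bonus, these two are not both ends. An option leaving one that is not an end has value at least $39$, so $|I|=15$. If neither is an end, the cap is special.

Otherwise, say $o(v_1)=3$ and $o(v_m)=0$. If $v_m$ has degree three, then it lies in $X_f$, and the option $v_1$ satisfies (iii). If not, then $v_m$ is the apex of a marked cap, and $z$ is an end of that cap and lies in one of its sides. In this case too we declare our cap special.
\end{proof}

\subsection{Choosing the options}

For each cap that is not special, fix an option as in Claim~\ref{options}. The special caps are initially \emph{undecided}. Deciding one means choosing an option that removes one side and leaves the other.

We maintain a set of \emph{doomed} vertices, which will belong to the closure however the remaining caps are decided. At the outset we doom all sets $I$, the sets $R$ of the fixed options, and all vertices of the sets $S$ of special caps that lie outside their sides. This is legitimate: taking the marked caps in the order of marking shows that every reserved edge disappears.

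For a vertex $v$ that is not doomed, let $r(v)$ be the number of its neighbors that are not doomed, with two adjustments for each undecided cap.
\begin{itemize}
\item An edge between the two sides is ignored.
\item If the cap is marked and both its ends lie in sides, then $r$ of its apex is lowered by one.
\end{itemize}
Whenever $r(v)\le2$, we doom $v$. If $v$ lies in a side of an undecided cap, we choose the option that removes the other side, and doom both sides.

Once this rule is exhausted, every vertex in a side of an undecided cap has $r=3$. For the last kind of special cap in the proof above, this holds because $v_m$ is doomed at the outset, and therefore so is $z$.

The \emph{share} of $v$ is $3\deg v-8$ if $v$ is doomed or lies in a side of an undecided cap. Otherwise it is $3(\deg v-r(v))$, and we call $v$ \emph{ordinary}. When an ordinary vertex loses an edge, its share grows by $3$, or by $1$ if it becomes doomed. Define
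\[
\sigma=(\text{sum of the shares})+2\sum_g(|g|-5)-40k,
\]
where $g$ runs over the faces inside the caps and the faces giving bonuses. When all caps are decided, the doomed set is the closure $X$ of the chosen options, and \eqref{e-goal} says that $\sigma\ge3$.

\begin{claim}\label{initial}
When the rule is first exhausted, $\sigma\ge0$.
\end{claim}
\begin{proof}
By Claim~\ref{marking} and the stability of the sets $L$, the values of the fixed options and the full values of the special caps are disjoint parts of $\sigma+40k$. The extra $3$ of a marked cap comes from the share of its apex. It remains to cover the shortfalls in (i)--(iii).

Consider (i) or (ii). If $z$ is not doomed, we use the $3$ in its share for the edge $v_mz$. Suppose $z$ is doomed. Then $v_1$ has lost an edge that is not yet accounted for. This is $v_1z$, unless $z$ is an end of a marked cap with apex $v_1$. In that case $z$ lies in a side, the whole marked cap is doomed, and only one of its two edges at $v_1$ was reserved. If $v_1$ is not doomed, we are in case (i), and we use the $3$ for this edge. Otherwise all of $L$ is doomed, and each of its vertices has at least $1$ unused in its share.

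The same $3$ can be used twice, but only by one cap at its apex and by another at its vertex $v_1$. Their shortfalls are at most $2$ and $1$, so both are covered.

In (iii), the closure of $z$ in $G$ contains $I$. So $z$ lies in no set $I\cup T$ and is the apex of no other cap as in (iii). We use the $3$ for the edge $v_mz$ if $z$ is not doomed, and the unused $1$ in its share otherwise.
\end{proof}

\begin{claim}\label{finish}
The undecided caps can be decided without decreasing $\sigma$.
\end{claim}
\begin{proof}
Deciding a cap makes the side that is left ordinary, which lowers $\sigma$ by the size of this side, that is, by at most $2$.

Suppose some side has no neighbor, other than the apex of its cap, in a side of another undecided cap. Remove this side. At least two ordinary vertices lose an edge, so $\sigma$ regains at least $2$.

Otherwise, form a graph on the undecided caps by joining two caps if they have adjacent sides. Choose a cap $Q$ that is not a cut-vertex of this graph, and remove one of its sides. This dooms a side, and hence both sides, of an adjacent cap. A cap with both sides doomed has the same effect on its own neighbors. So all other caps in the component of $Q$ are doomed, and consequently so is the other side of $Q$. This restores the loss.

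We repeat until all caps are decided.
\end{proof}

\subsection{Gaining a surplus}

Run the procedure above, and let $H_1$ be the core formed by the vertices that are never doomed. By Claim~\ref{star}, $H_1$ meets some set $S$. We run the procedure again with one option changed, so that a vertex $c\in V(H_1)$ is doomed.

Let $y$ be an ordinary neighbor of $c$ in $H_1$. Either the share of $y$ gains $3$, or $y$ is doomed and gains $1$. In the latter case its two or more other neighbors in $H_1$ gain at least $1$ each, provided they are ordinary. Since the girth is at least five, the gains for different $y$ occur at different vertices. So we say that $y$ \emph{yields} $3$.

Suppose first that $H_1$ meets a side of a special cap. Among such caps, take the one decided last. Its whole remaining side lies in $H_1$. Repeat the first run up to this decision and then remove this side instead. At that moment all other vertices of $H_1$ are ordinary. A vertex $c$ of the side with $o(c)\ge2$ has two neighbors in $H_1$ outside $C$, and these yield $6$. So $\sigma\ge6-2$, and Claim~\ref{finish} completes the choice.

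Now suppose that $H_1$ meets no side. Let $Q$ be a cap whose set $S$ meets $H_1$, and let $u\notin V(H_1)$ be its option. We replace $u$ by a vertex $c\in S\cap V(H_1)$ and keep all other fixed options.

For every other cap as in (i) or (ii) whose apex lies in $H_1$, reserve the edge $v_mz$ and lower $d(z)$ by one. We compute the new option of $Q$ with these values of $d$, which still count all edges of $H_1$. In the proof of Claim~\ref{initial}, treat all vertices of $H_1$ as if they were not doomed. The shortfalls are then covered without using any edge of $H_1$, or the final $1$ in the share of any vertex of $H_1$.

It therefore suffices to show that the new value of $Q$, together with the gains at vertices of $H_1$ outside the new set $R$, is at least $43$.

In type C, the value is at least $40$, and the three neighbors of $c$ in $H_1$ gain at least $1$ each.

For the other types, let $P$ be a component of $S\cap V(H_1)$. It is a stable path. Suppose $P=\{c\}$. Then $L(c)\ne\emptyset$, since a stable set avoiding $c$ either is unaffected by the new reservations or meets another component of $S\cap V(H_1)$. The neighbors of $c$ yield $9$. The value is at least $37$ in type A. In type B it is at least $33$, and equality in this bound forces a bonus to be added. So we may assume $|P|\ge2$.

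In type A, each end of $P$ has two neighbors in $H_1-S$, which yield $6$. So we need an end of value at least $37$. If an end has smaller value, then $o(R)=2$, and $L$ is a path on at most two vertices containing $u$ and the rest of $P$. If this holds for both ends, then $P\cup\{u\}$ is a triangle.

In type B, we may assume that $u$ has larger index than the vertices of $P$. Let $c$ be the last vertex of $P$. It has two neighbors in $H_1-S$.

Suppose one of these is adjacent to another vertex of $R\cap P$. That vertex is at distance at least three from $c$ along $P$. Then either $o(R)\ge5$, or $o(R)\ge3$, $\ell\ge2$ and $e\ge3$. So the value is at least $42$, and the two neighbors of $c$ gain at least $2$.

Otherwise they yield $6$. If $P\not\subseteq R$, then either $u\in R$ and $o(R)\ge4$, or $\ell\ge2$ and $e\ge2$. In both cases the value is at least $38$. If $P\subseteq R$, then the value is at least $37$, unless $P=\{v_1,v_2\}$ and $o(v_1)=1$. In that case it is at least $36$, and the two other neighbors of $v_1$ in $H_1$ gain at least $2$ more.

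Thus $\sigma\ge3$ in all cases, and Claim~\ref{finish} preserves this. Lemma~\ref{hit} follows.\qed

\section{Proof of Lemma \ref{pocket-cap}}

Let $P$ be a pocket of $H=G-\cl_G(D)$, and write $\delta=\delta(P)$ and $\omega=\omega(P)$. Colors refer to $H$.

By Lemma~\ref{patch}, $P$ is connected. If it had two end-blocks, one would have at least $20$ vertices and the other at least $20-6\delta$, which exceeds the bound on $|P|$. So $P$ is 2-connected.

Let $C$ be its outer cycle, $p=|C|$ and $I=P\setminus V(C)$. The inner faces of $P$ are faces of $H$. Let $\varepsilon$ be the sum of $|f|-5$ over these faces. By \eqref{e-rho},
\begin{equation}\label{e-I}
|I|=10+p-3\delta+3\omega+2\varepsilon .
\end{equation}
In particular $\omega\le3-\delta$. Let $U$ be the set of vertices of $G$ inside $C$, and put $i=|U|-20|D\cap U|$. By \eqref{e-bal},
\begin{equation}\label{e-i}
i=10+p-3\delta+3\omega+\varepsilon+\sum_f b(f),
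\end{equation}
where $f$ runs over the inner faces. Suppose that deleting a vertex $v$ allows us to remove all of $I$ while keeping $V(C)\setminus\{v\}$. Then \eqref{e-irr}, applied to $(D\cap U)\cup\{v\}$, gives $i\le19$, and $i\le18$ if $v\in V(C)$.

\begin{claim}\label{cuts}
The cycle $C$ has no chord and $I$ is connected. If $I$ has a cut-vertex, then $\omega=0$ and $|P|\ge37$. Each vertex of $I$ has at most one neighbor on $C$.
\end{claim}
\begin{proof}
If the first statement fails, a closed curve through the outer face and an inner face meets $P$ only in two vertices of $C$ and has a cycle on each side. After pruning, the two sides are patches of deficiency at most $2$ and $2+\delta$. A vertex common to both has degree at least four. Lemma~\ref{patch} gives $|P|+\omega\ge40-\delta$, a contradiction.

If $I$ has a cut-vertex, we use a curve through this vertex and at most two vertices of $C$. The deficiencies are now at most $3$ and $3+\delta$, so $|P|+\omega\ge37$. This gives the second statement.

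Finally, suppose $v\in I$ has two neighbors on $C$. Then $I-v$ is connected: a black vertex is not a cut-vertex, and a white $v$ has at most one neighbor in $I$. So $v$ and a path of $C$ bound a face. This face contains two vertices of degree two, contrary to $\delta\le1$.
\end{proof}

\begin{claim}
The set $I$ contains at most one black vertex.
\end{claim}
\begin{proof}
Suppose not. By Claim~\ref{cuts}, every white component of $I$ is adjacent to at least two black vertices of $I$. If there are exactly two black vertices, deleting one of them removes $I$.

If there are three, then $p=5$ and $I$ has $21$ white vertices. For some black vertex, at most seven of them lie in components not adjacent to it. Deleting this vertex leaves at most nine vertices inside $C$, and hence none by Lemma~\ref{patch}(a).

So $i\le19$, and \eqref{e-i} gives $\delta=1$. Since $P$ is a pocket, we get $\omega=2$, $p=5$ and $|I|=18$. Then $\partial(I)=4$ and $\rho(I)=12$, contrary to Lemma~\ref{patch}(b) and (c).
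\end{proof}

Hence the white vertices of $I$ form a connected set $K$. All but at most two vertices of $C$ have a neighbor in $K$, and deleting any such vertex removes $I$. Thus $i\le18$.

In the cases that remain we will have $|P|\le27$, so that $I$ is 2-connected. We then let $C'$ be the outer cycle of $I$, and put $q=|C'|$, $J=I\setminus V(C')$ and $h=\partial(I)$. The $h$ faces between $C$ and $C'$ are the \emph{ring faces}. Each has at most one edge on $C$, except that one of them has two if $\delta=1$.

\begin{claim}
No inner face of $P$ is a hole.
\end{claim}
\begin{proof}
A hole has length at least eight and balance at least two. So \eqref{e-i} and \eqref{e-I} give $\delta=1$, $\omega=0$ and
\[
(p,|I|)\in\{(5,18),(5,20),(6,19)\},
\]
and all other inner faces have length five. Also $h=p-1$.

If the hole is not a ring face, then $q=3h-p\le9$. So $J$ has at least ten vertices and at most $q-h\le4$ edges to $C'$. Lemma~\ref{patch} gives $|J|\ge18$, which is too many.

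So the hole is a ring face and $q\le12$. It meets $C'$ in a path on at least five vertices, while the other ring faces meet $C'$ in paths on at most three. By Lemma~\ref{patch}(a), $C'$ has no chord. Hence the ends of the long path are at distance at least four in $I$. Joining them gives a patch with $|I|$ vertices and deficiency $h-2$, which contradicts Lemma~\ref{patch}(c) or Lemma~\ref{paths}.
\end{proof}

So $U=I$, and the vertices of $I$ have the same degrees in $G$ as in $H$. If $|I|=18$, we have a cap of type C.

Let $|I|\le17$. Since $|I|\ge12$, Lemma~\ref{patch}(a) gives $q\ge10$. At most $\delta$ edges of $C'$ have both ends adjacent to $C$, so $q\ge2h-\delta$. It also follows that no inner face of $I$ contains four consecutive edges of $C'$, and that at most one contains three.

If $J$ were a forest, two faces of $I$ would each be bounded by a path of $C'$ and at most two further edges, which is impossible. So $J$ has a component $J_0$ with a cycle. As $|J_0|\le7$, this cycle is unique by Lemma~\ref{patch}(b). Applying \eqref{e-rho} to $C'$, $J_0$ and the edges between them, we find that the sum of $|\phi|-5$ over the inner faces of that graph is
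\[
q-|J_0|-5-3w(J_0).
\]
Since $q+|J_0|\le17$, all vertices of $J_0$ are white and these faces have length at most seven. So they contain nothing else, and $J=J_0$. Two cases remain.

In the first, $J$ is a 5-cycle. Counting the edges leaving $C'$ gives $5+h=q+w(C')$, and so $q+2w(C')\le10+\delta$. Thus $I=K$. If $q=10$, the vertices of $C'$ alternate between having a neighbor in $J$ and a neighbor on $C$. Then $p=5+\delta$, and we have a cap of type A or B. If $q=11$, then $\delta=1$, $h=6$ and $|I|=16$, and we have a cap of type B.

In the second, $J$ is a 5-cycle with a pendant vertex, $q=11$, and all inner faces of $I$ have length five. The edges from $J$ then divide $C'$ into paths of lengths $3,1,2,2,2,1$. The path of length three contains an edge with both ends adjacent to $C$, so $\delta=1$. A black vertex on $C'$ would give a second such edge. So $I=K$ and $h=5$, and we have a cap of type B with $|I|=17$. This proves Lemma~\ref{pocket-cap}.\qed

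\section{Proof of Lemma \ref{pocket}}\label{s-discharging}

Let $D$ be a maximal good set, and suppose that $H=G-\cl_G(D)$ has no pocket. Colors and the quantities $w$, $\partial$ and $\gamma$ refer to $H$.

\subsection{Preliminaries}

For $X\subseteq V(H)$, let $\beta(X)$ be the sum of the balances of the faces incident with $X$, and put $\nu(X)=\gamma(X)+\beta(X)$. Adding a vertex $u$ to $D$ creates a hole of balance $\nu(\cl_H(u))-20$. By maximality, $\nu(\cl_H(u))\le21$.

Choose an innermost end-block $B$ of $H$, so that $B$ is 2-connected and flat. If $H\ne B$, let $C_0$ be the outer cycle of $B$. Let the \emph{root} $z_0$ be the cut-vertex of $H$ in $B$, or any vertex of $C_0$ if there is none. The face of $H$ along the outside of $C_0$ is a hole or has length at least ten, so its balance is at least two. If $H=B$, there is no root.

A \emph{cascade} is a set $X(u)=\cl_H(u)\cap V(B)$ with $u\in V(B)$. It is connected. We use the following facts about a cascade $X$.
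\begin{itemize}
\item[(F1)] $\nu(X)\le21$.
\item[(F2)] If $\beta(X)\le1$, then $|X|\le19$ and $\nu(X)=|X|+p+5c-10$, where the face of $H-X$ containing $X$ has $c$ boundary components and length $p\ge5c$. If moreover $X$ is not flat, then $c\ge2$ and so $\nu(X)\ge|X|+10$.
\item[(F3)] If $X$ has a cycle and exactly $h\in\{2,3\}$ edges enter a face $\phi$ of $X$, then the faces of $H$ inside $\phi$ contribute at least $4-h$ to $\beta(X)$.
\end{itemize}
For (F1), a connected set $Y$ meeting $B$ only in $z_0$ adds $\rho(Y)-5+3w(Y-z_0)\ge0$ to $\gamma$. For (F2), $X$ avoids the root and is incident with no hole, so \eqref{e-irr} and \eqref{e-bal} apply. For (F3), we may assume that none of these faces has balance two or more. They are then faces of $G$, there are at most $h$ of them, and their total length is at least $|\phi|+2h+5$.

By \eqref{e-add}, if $Y\subsetneq X$ are cascades, then $\nu(X)\ge\nu(Y)+\gamma_{H-Y}(X\setminus Y)$. The last term is at least $5$, and at least $10$ if $X\setminus Y$ has a cycle.

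A \emph{component} will mean a component $K$ of the subgraph of $B$ induced by the white vertices. All its vertices have the same cascade $\overline K$. We call $K$ \emph{open} if some edge of $H$ joins $K$ to a vertex outside $\overline K$, and \emph{fenced} otherwise.

\begin{claim}\label{open}
If $K$ is open, then $\nu(\overline K)\le16$.
\end{claim}
\begin{proof}
If the edge ends at a vertex $u$ of $B$, then $X(u)\supsetneq\overline K$. Otherwise it leaves $B$ at $z_0$. The white vertices beyond it that are connected to $z_0$ through white vertices either contain a cycle or, together with $z_0$, have a black neighbor outside $B$. In both cases some closure contains $\overline K$ and adds at least $5$ to $\gamma$.
\end{proof}

\begin{claim}\label{def1}
Every flat cascade has deficiency at least two. In particular, no cascade equals $V(B)$.
\end{claim}
\begin{proof}
Let $X$ be a counterexample. Then $|X|\ge20$, so $\beta(X)\ge2$ and $|X|+3w(X)+3\partial(X)\le38$. If $\delta(X)=0$, or if an edge leaves $X$ at a black vertex, then $X$ is a pocket.

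Otherwise a single edge leaves $X$, at a white vertex $s$. If $X(s)=X$, then $\gamma(X)\le14$ by Claim~\ref{open}, and $X$ is a pocket. If not, then $X\setminus X(s)$ is a pocket of deficiency zero.
\end{proof}

\begin{claim}\label{blob}
Let $Y$ be empty or a cascade, and let $R\subseteq V(B)\setminus Y$ be flat in $H$, with $|R|\ge19$ and $\gamma_{H-Y}(R)\le14$. Then $R$ is 2-connected, all its vertices have degree three in $H-Y$, and $(|R|,\delta(R))$ is $(19,3)$, $(20,2)$ or $(22,2)$.
\end{claim}
\begin{proof}
Computing in $H-Y$, we have $|R|+3w(R)+3\partial(R)\le28$. After pruning, $R$ has deficiency at least two, since otherwise it is a pocket. So $\partial(R)\in\{2,3\}$. The claim now follows from Lemma~\ref{patch} and parity.
\end{proof}

\subsection{Reducing dense components}

\begin{claim}\label{big}
If $K$ is open, $z_0\notin K$ and $\overline K$ is flat, then $|\overline K|\le18$.
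\end{claim}
\begin{proof}
Suppose not, and let $u\notin\overline K$ be a neighbor of $K$. Since $|X(u)|\ge20$, we have $\gamma(X(u))\le19$ and hence $\gamma(\overline K)\le14$. So Claim~\ref{blob} applies to $\overline K$, and $\overline K=K$. As $\gamma(K)\ge13$, we get $X(u)=K\cup\{u\}$ for every neighbor $u$ of $K$. By Claim~\ref{def1}, the edges leaving $K$ do not all end at the same vertex.

The vertices of degree two divide the outer cycle of $K$ into paths, which lie on distinct faces. If $|K|=20$, Lemma~\ref{paths} shows that two of these faces have length at least seven. Then $\nu(X(u))\ge18+4$, contrary to (F1).

In the other two cases $\gamma(X(u))=19$, so only one face incident with $K$ has length more than five. If $|K|=19$, all three paths have at least four vertices, and at least two of them lie on faces of length at least six. This is a contradiction.

If $|K|=22$, the two neighbors of $K$ are nonadjacent, so one of the paths has just two vertices. Remove these two and apply Lemma~\ref{paths}. Both the inner face along this path and the outer face along the other path have length at least seven, again a contradiction.
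\end{proof}

\begin{claim}\label{fenced}
If $K$ is fenced, then $H\ne B$ and $\overline K=\cl_H(V(C_0))\cap V(B)$.
\end{claim}
\begin{proof}
Let $X=\overline K$. By Claim~\ref{def1} and 2-connectivity, $K$ has at least two neighbors. They all lie in $X$, and the first of them to be removed has two edges to $K$. Let $A$ be the graph formed by all edges incident with $K$. It has a cycle, so $2\le w(X)\le3$.

Suppose $X\supseteq V(C_0)$, and let $Z=\cl_H(V(C_0))\cap V(B)$. If $Z\ne X$, then $Z$ is disjoint from $A$. Then $\gamma(X)\ge10+10$ and $\beta(X)\ge2$, contrary to (F1). So we may assume that $H=B$ or $X\not\supseteq V(C_0)$, and we seek a contradiction.

We first show that $|A|\ge19$ and $|X|\ge20$. Every face of $A$ containing other edges of $H$ contains such edges at two neighbors of $K$. If all neighbors of $K$ having such edges lie on one face, pruning $A$ gives a patch of deficiency at most three. Otherwise $K$ has three neighbors, all of degree four, and one of them, $x$, has degree two in $A$ and has edges in two faces of $A$. Pruning $A-x$ then gives a patch of deficiency at most four.

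In both cases Lemma~\ref{patch} gives $|A|\ge19$. Equality requires $K$ to have three neighbors, all of degree two in $A$, so that $\rho(A)=14$. If $|X|=19$, then $\gamma(X)\le21$ forces an edge between two of these neighbors. But then $X$ has deficiency at most one, which is impossible on $19$ vertices.

So $\beta(X)\ge2$ and $|X|+3w(X)+3\partial(X)\le38$. In particular $\partial(X)\le4$. If $X$ were not flat, two of its faces would each be entered by two edges. This would give $\gamma(X)\ge19$ and $\beta(X)\ge4$. So $X$ is flat, and $\delta(X)\ge2$.

Suppose an edge leaves $X$ at a white vertex $s$. Since $\nu(X)\ge18$, Claim~\ref{open} gives $X(s)\ne X$. So $R=X\setminus X(s)$ contains $A$, and Claim~\ref{blob} applies to it. As $\gamma_{H-X(s)}(R)\ge13$, we get $X(s)=\{s\}$. All vertices of $R$ have degree three in $H-s$, so $X$ has exactly two black vertices and both are adjacent to $s$. By the girth condition there is only one such vertex $s$. Since $R$ is 2-connected, $\delta(X)=1$, a contradiction.

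So all edges leave $X$ at black vertices, each of which has at least two neighbors in $X$. It follows that $\partial(X)=4$, $w(X)=2$, $|X|=20$ and $\gamma(X)=19$. By Lemma~\ref{paths}, the two faces along the outer cycle of $X$ have length at least six. One face incident with $X$ has balance at least two, so $\beta(X)\ge3$. This contradicts (F1).
\end{proof}

Let $Z$ be the common cascade of the fenced components, or $Z=\emptyset$ if there are none.

\begin{claim}\label{oneblack}
If $K$ is open and $\overline K\ne K$, then $\overline K$ consists of $K$, one vertex $x$ of degree four, and at most one further white vertex, which is adjacent to $x$.
\end{claim}
\begin{proof}
The set $\overline K$ has a cycle, so $w(\overline K)\le2$. If $w(\overline K)=2$, then $\rho(\overline K)=10$ and $\beta(\overline K)=0$. By (F2) and Lemma~\ref{patch}(b), $\overline K$ is then a 5-cycle. But the first black vertex removed has two edges to $K$, so it is the only black vertex of this cycle, and it has degree four. This is a contradiction.

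So $\overline K$ has one black vertex $x$, of degree four, and $\rho(\overline K)\le13$. We have $\rho(K\cup\{x\})\ge10$. Each further component at $x$ adds $2$ to $\rho$ if it is a single vertex, and at least $4$ otherwise.
\end{proof}

\subsection{Discharging}

Give each vertex of $B$ the charge $3\deg_Bv-10$, and each face $f$ of $B$ the charge $2(|f|-5)$. The charges sum to $-20$. A set $Y$ has charge $3\partial_B(Y)-2\rho(Y)$, where $\partial_B$ counts only edges of $B$.

Call an open component $K$ \emph{light} if it is a tree and $\overline K=K$, and \emph{heavy} otherwise. We move charge as follows.
\begin{enumerate}
\item A face of length at least six sends $2$ to each maximal white path with at least four vertices on its boundary.
\item A black vertex outside $Z$ sends $|K|/(|K|+2)$ along each edge to a light component $K$, and $1$ along each edge to a heavy component $K$ with $\nu(\overline K)\le11$.
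\item If this vertex is adjacent to a heavy component $K$ with $\nu(\overline K)\ge12$, it then sends all its remaining charge to $K$.
\end{enumerate}
There is one exception. If the root is black and lies in no set $\overline K$, it instead sends $3$ along each edge of $B$ to a white vertex.

Faces keep nonnegative charge, since a face with $j\ge2$ such paths has length at least $5j$. A light component outside $Z$ that avoids the root receives at least $|K|$, so it too ends with nonnegative charge.

For a heavy component $K$, put $\pi(K)=1,\frac43,\frac53,2$ according as $\nu(\overline K)$ is at most $11$, equal to $12$, in $\{13,14\}$, or at least $15$.

\begin{claim}\label{black}
Rule 3 is unambiguous, and every black vertex outside $Z$ other than the root ends with nonnegative charge. If a black vertex $u\notin Z\cup\overline K$ has $h\ge1$ edges to a heavy component $K$, then it sends at least $\pi(K)h$ to $K$. If $\nu(\overline K)\ge15$, it sends at least $3h-1$, and $X(u)=\overline K\cup\{u\}$.
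\end{claim}
\begin{proof}
Let $u\notin Z$ be black. If $u\in\overline K$ for some $K$, then Claim~\ref{oneblack} shows that $u$ sends at most $\frac13$ to other components. So assume that $u$ lies in no set $\overline K$.

Suppose $u$ is adjacent to a heavy $K$ with $\nu(\overline K)\ge12$. Then $R=X(u)\setminus\overline K$ is a tree with $2|R|+3\le21-\nu(\overline K)$. In particular $|R|\le3$, so $u$ is adjacent to no other heavy component. If $u$ has $h'$ edges to $\overline K$, then its degree is at least $h'+3$. Unless it is the root, its charge is therefore at least $3h'-1$. It sends at most $(|R|-1)/3$ to $R$, and $\frac13$ to the extra white vertex of $\overline K$ if adjacent to it. The stated bounds follow. They also hold for the root, which sends $3$ per edge.

Otherwise $u$ sends at most $1$ per edge, so we may assume that $u$ is not the root and has degree four. Suppose it sends more than $2$. Let $X_0$ consist of $u$ and the adjacent components. Each of these satisfies $\overline K=K$, so no vertex of degree four has two edges to it. Thus
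\[
\gamma(X_0)=8+\sum_K(\rho(K)-3).
\]
A tree on $s$ vertices contributes $2s$ to this sum, and a component with a cycle contributes $7$ or $8$. Since $u$ sends more than $2$, one of the following holds:
\begin{itemize}
\item there are at least two components with cycles and a third component;
\item there is one component with a cycle, and trees with at least four vertices in total;
\item there are only trees, with at least nine vertices in total.
\end{itemize}
So $\gamma(X_0)\ge23$ and $|X_0|\ge10$. Hence $X=X(u)$ is larger than $X_0$, contains a cycle, and has $w(X)\le3$. It has one or two black vertices other than $u$.

Suppose there is one, $v$, with $t$ edges to $X_0$. Further components only increase $\gamma$, so $\gamma(X)\ge\gamma(X_0)+3\deg v-4-3t$. This forces $t=\deg v$, $X=X_0\cup\{v\}$ and $\gamma(X)=\gamma(X_0)-4$.

If $\gamma(X_0)=23$, then $u$ is adjacent to a component with a cycle and to trees on $1$, $1$ and $2$ vertices. The vertex $v$ has at most $\deg v-3$ edges to the first, and by the girth condition at most two to the trees. This is too few.

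So $\gamma(X)\in\{20,21\}$ and $|X|\ge12$. By (F1) and (F2), $X$ is flat and $|X|\le19$. If $\deg v=5$, then $\rho(X)\le12$, contrary to Lemma~\ref{patch}(b). If $\deg v=4$, then three components are adjacent to both $u$ and $v$. Each has an edge leaving $X$, since a component with only two leaving edges has at least $14$ vertices. As $X$ is flat, this contradicts planarity.

Now suppose there are two, $v$ and $v'$. Both have degree four, $\rho(X)\le12$ and $|X|\ge12$. By (F2) and Lemma~\ref{patch}(b), $\beta(X)\ge2$, and so $\gamma(X)=19$.

Let $t$ be the number of edges from $\{v,v'\}$ to $X_0$, plus one if $vv'$ is an edge. A further component does not decrease $\gamma$ unless it is a single vertex adjacent to both $v$ and $v'$. There is at most one such vertex, it decreases $\gamma$ by one, and its presence forces $t\le6$. The vertices $v$ and $v'$ change $\gamma$ by $16-3t$. Since the total change is at most $-4$, we get $t\ge7$.

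Let $j$ be the number of components adjacent to $u$. By planarity, at most two of them are adjacent to both $v$ and $v'$, so $t\le(j+2)+(4-j)+1=7$. Hence equality holds, $vv'$ is an edge, and $\gamma(X_0)\le24$. The two components adjacent to both $v$ and $v'$ have at least three vertices each. So the components at $u$ are two with cycles and a single vertex $s$. But then both $u$ and $s$ have a neighbor in $\{v,v'\}$, which gives a cycle of length at most four.
\end{proof}

\begin{claim}
Let $K$ be a heavy component outside $Z$. Let $A=K$ if $\overline K=K$, and otherwise let $A=K\cup\{x\}$, with $x$ as in Claim~\ref{oneblack}. If $z_0\notin A$, then $A$ ends with nonnegative charge.
\end{claim}
\begin{proof}
Write $\rho=\rho(A)$ and $\partial=\partial(A)$, so that the initial charge of $A$ is $3\partial-2\rho$. Every face of $\overline K$ that contains a vertex of $H$ is entered by at least two edges.

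\emph{Case 1: $A=K$.} Here $\rho\le16$, and $K$ receives at least $\pi(K)\partial$. This suffices if $K$ is a 5-cycle, if $\partial\ge7$, or if $\partial=6$ and $\rho\le15$. Assume that none of these holds.

Suppose $K$ is flat or $\partial=6$. By Claim~\ref{big} and Lemma~\ref{patch}, we have $\partial\ge4$, $\rho\ge15$ and $|K|\ge14$. So $\beta(K)\le1$, and (F2) gives $c=1$ and $p\le21-|K|\le7$. The neighbors of $K$ lie on this boundary and are pairwise nonadjacent by Claim~\ref{black}. So there are at most three of them.

If $\partial=6$, they send at least $15>|K|$. Otherwise $p\ge5$ and Lemma~\ref{patch} give $\partial=5$ and $|K|=15$. Some neighbor has two edges to $K$, and together with $K$ it forms a patch on $16$ vertices of deficiency at most four. This is a contradiction.

So $K$ is not flat and $\partial\le5$. Two of its faces are entered by two edges each, or by two and three edges. Consider a face entered by two edges. They divide its boundary into two white paths, one of which has at least four vertices. If the two edges end at distinct vertices, this path receives $2$ by Rule 1. Otherwise they both end at the root, which sends at least $2$ more than $2\pi(K)$.

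If $\partial=4$, then $\beta(K)\ge4$ by (F3), so $\rho\le12$. Then $K$ receives at least $4\pi(K)+4\ge2\rho-12$. If $\partial=5$, then $\beta(K)\ge3$, so $\rho\le13$. Then $K$ receives at least $5\pi(K)+2\ge2\rho-15$.

\emph{Case 2: $A=K\cup\{x\}$.} Here $\rho\le13$ and $\pi(K)\ge\frac53$, and at least $\partial-2$ edges leave $A$ at $K$. Suppose $\partial\ge6$. If $\rho\le11$, the final charge is at least $18-22-\frac13+\frac{20}3>0$. If $\rho\ge12$, then $\overline K=A$ and $\pi(K)=2$, and the final charge is at least $18-26+8=0$.

Suppose $\partial\le5$, so that $|A|\ge8$. If $\overline K$ were flat, then Claim~\ref{big} and Lemma~\ref{patch}(b) and (c) would give a contradiction. So $\overline K$ is not flat, and (F2) gives $\beta(\overline K)\ge2$. Hence $\overline K=A$. By (F3) and Claim~\ref{open}, we get $\partial=5$, $\rho=10$ and $\pi(K)=2$. The final charge is at least $15-20+6>0$.
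\end{proof}

If there is no root, all final charges are nonnegative, a contradiction. Otherwise one set remains to be considered, namely the one containing $z_0$. We show that its final charge exceeds $-20$. Note that it is incident with a face of balance at least two, and that at least two edges of $B$ leave it.
\begin{itemize}
\item If $Z\ne\emptyset$, this set is $Z$, and it sends no charge. Since $w(Z)\ge2$, we have $\rho(Z)\le13$. If $\partial_B(Z)=2$, then (F3) gives $\rho(Z)\le11$. So its charge is at least $-17$.
\item A black root that lies in no set $\overline K$ ends with charge at least $-10$.
\item A light component containing the root ends with charge at least $-4$.
\item A heavy component $K=\overline K$ containing the root has $\rho(K)\le14$, and it receives at least $4$ if $\rho(K)\ge13$. So it ends with charge at least $-18$.
\item A set $K\cup\{x\}$ containing the root has $\rho\le11$, so it ends with charge at least $6-22-\frac13$.
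\end{itemize}
The charges sum to $-20$, so this is a contradiction. Lemma~\ref{pocket} follows, and the proofs of Theorems~\ref{closure} and~\ref{main} are complete.\qed

\medskip
We close with a remark on the conjectured ratio $\frac78$ for triangle-free planar graphs. In Section~\ref{s-discharging}, a single deletion always suffices to open a new hole with positive balance. Near an isolated vertex of degree three in a square grid, a single deletion removes only two vertices, so several deletions would have to be analyzed together. Our argument does not do this.

\end{document}
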